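\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=black]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\pa}{\partial}
\newcommand{\edge}{\mathrm{edge}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\erfc}{erfc}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[The scaling limit of lemniscate ensembles]{An elementary derivation of the scaling limit of lemniscate ensembles with spectral singularity}
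\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Ginibre ensemble with a point charge $c$ at the edge, and the associated lemniscate ensembles. Byun, Lee and Yang expressed their scaling limits through a Painlev\'e IV Riemann--Hilbert problem. We give a short, self-contained proof of this theorem, with a correction to the printed formula. The proof combines a Christoffel--Darboux identity free of cancellations with a normal family argument, and it uses no steepest descent analysis. It gives the whole kernel for all $c>-1$, and shows that the model problem is solvable for every real value of its parameter.
\end{abstract}

\maketitle

\section{Introduction and main results}\label{Sec_intro}

The eigenvalues of a random normal matrix of size $N$ with potential $\mathcal W$ form a determinantal Coulomb gas, whose law is proportional to
\begin{equation}\label{gas}
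\prod_{j<l}|\zeta_j-\zeta_l|^2\prod_{j=1}^N e^{-N\mathcal W(\zeta_j)}\,dA(\zeta_j),\qquad dA(\zeta):=d^2\zeta/\pi .
\end{equation}
For large $N$ they fill a compact set, the droplet. The local statistics are universal at regular points of its interior \cite{AHM} and of its boundary \cite{HW,CW}. A point charge in the interior leads to Mittag-Leffler kernels \cite{AKS}.

Byun, Lee and Yang \cite{BLY} treated a point charge on the boundary and, as a consequence, the singular point of a lemniscate-shaped droplet. Their proof rests on the steepest descent analysis of Bertola, Elias Rebelo and Grava \cite{BEG} and on a Christoffel--Darboux identity, which was also used in \cite{KLY}. In the critical regime the two terms of that identity diverge and cancel. The orthogonal polynomials and their norms must therefore be expanded beyond the leading order.

The aim of this note is to remove both the steepest descent analysis and the correction terms. Apart from the determinantal structure of \eqref{gas}, our proof uses only basic complex analysis and Stirling's formula.

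We point out at the start that the formula printed in \cite[Theorem 1.6]{BLY} cannot hold as it stands, as we show in Appendix~\ref{App}. What we prove is its corrected form \eqref{R edge}, which is an integral of the same kind in the same functions. References to \cite{BLY} are to the arXiv text.

\subsection{Setup}

Fix $c>-1$ and an integer $d\ge1$, and take
\[
\mathcal W(\zeta)=\frac1d|\zeta^d-a|^2-\frac{2c}{N}\log|\zeta|,\qquad a>0 .
\]
The droplet is $\{|\zeta^d-a|\le 1\}$, and its boundary passes through the origin when $a=1$. The rescaled points $z_j=(N/d)^{1/(2d)}\zeta_j$ form the determinantal process associated with the polynomials of degree less than $N$ and the weight
\begin{equation}\label{weight}
|z|^{2c}e^{-|z^d-b|^2}=e^{-b^2}\,|e^{bz^d}|^2\,|z|^{2c}e^{-|z|^{2d}},\qquad b:=a\sqrt{N/d}.
\end{equation}
We write $K_N^c$ for its correlation kernel and $R_N^c(z)=K_N^c(z,z)$ for its one-point function. When $d=1$ we write $\wh K_N^c$ and $\wh R_N^c$ instead.

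Let $\FF_c$ be the space of entire functions in $L^2(|z|^{2c}e^{-|z|^2}dA)$. The monomials form an orthogonal basis, with $\|z^j\|^2=\Gamma(j+c+1)$. For $b>0$, let
\[
\PP_n:=\{p(z)e^{-bz}: p\text{ is a polynomial},\ \deg p<n\}\subset\FF_c .
\]
Let $F_j(z)=(z^j+\cdots)e^{-bz}\in\PP_{j+1}$ be orthogonal to $\PP_j$, and put $h_j:=\|F_j\|^2$. The $F_j$ have real coefficients, so the reproducing kernel of $\PP_n$ is $k_n(z,\bar w)$, where
\[
k_n(z,u)\equiv k_n^c(z,u):=\sum_{j=0}^{n-1}\frac{F_j(z)F_j(u)}{h_j}.
\]
The dependence on $b$ is suppressed. By \eqref{weight}, up to a cocycle that does not affect the correlation functions,
\begin{equation}\label{K hat}
\wh K_N^c(z,w)=|zw|^ce^{-(|z|^2+|w|^2)/2}\,k_N^c(-z,-\bar w).
\end{equation}
The Cauchy--Schwarz inequality and the inclusion $\PP_n\subset \FF_c$ give
\begin{equation}\label{Bessel}
|k_n(z,u)|^2\le k_n(z,\bar z)\,k_n(u,\bar u),\qquad k_n(z,\bar z)\le\sum_{j=0}^\infty\frac{|z|^{2j}}{\Gamma(j+c+1)} .
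\end{equation}
Thus $k_n$ is locally bounded on $\C^2$, uniformly in $n$ and $b$.

\subsection{Finite-$N$ analysis}

In place of consecutive orthogonal polynomials, which become proportional in the limit, we work with the pair
\begin{equation}\label{def En}
E_{1,n}:=b^{-n-c}F_n,\qquad E_{2,n}:=-\Gamma(c+1)\,k_n(\cdot,0),\qquad n\ge1 .
\end{equation}
Since $\langle f,1\rangle=\Gamma(c+1)f(0)$, the function $-E_{2,n}$ is the orthogonal projection of the constant $1$ onto $\PP_n$. Also $E_{2,n}(0)\neq0$, because $F_0(0)=1$. The following is a variant of \cite[Theorem 1.1]{BLY} in which every factor will have a finite limit.

\begin{prop}[\textbf{Christoffel--Darboux formula}]\label{Prop_CD}
For $z\in\C$ and $u\ne0$,
\begin{equation}\label{CD}
\Big(\pa_u+\frac cu-z\Big)k_n(z,u)=-E_{1,n}(z)P_n(u)-E_{2,n}(z)G_n(u),
\end{equation}
where
\begin{equation}\label{def PG}
P_n:=\frac{b^{n+c}F_{n-1}}{h_{n-1}},\qquad
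G_n(u):=\frac{1}{E_{2,n}(0)}\bigg[\frac{E_{2,n}'(u)+cE_{2,n}(u)/u}{\Gamma(c+1)}-E_{1,n}(0)P_n(u)\bigg].
\end{equation}
\end{prop}

All powers below are principal. The function
\[
\rho_n(z):=\Big(\frac{z+b}{bz}\Big)^c\Big(1+\frac zb\Big)^ne^{-bz}
\]
is holomorphic and zero-free off $[-b,0]$. We call $(E,A,B)$ a \emph{triple with data $(\alpha,\beta)\in\C^2$} if $E$ and $A$ are entire, $B$ is holomorphic off $[-b,0]$, and
\begin{equation}\label{triple}
E+B=\rho_nA,\qquad \lim_{z\to\infty}\frac{E(z)}{\rho_n(z)}=\alpha,\qquad \lim_{z\to\infty}B(z)=\beta .
\end{equation}
The orthogonality relations take the following form.

\begin{prop}[\textbf{Splitting}]\label{Prop_split}
There are triples $(E_{1,n},A_{1,n},B_{1,n})$ and $(E_{2,n},A_{2,n},B_{2,n})$ with data $(1,0)$ and $(0,1)$ respectively. Moreover
\begin{equation}\label{norm}
h_n=\Gamma(n+c+1)\,e^{b^2}A_{1,n}(-b).
\end{equation}
\end{prop}

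The passage from planar to contour orthogonality behind this proposition is due to Balogh, Bertola, Lee and McLaughlin \cite{BBLM}; see also \cite{DS}. The splitting is the Wiener--Hopf device familiar from Toeplitz determinants and polynomials on the unit circle, cf.\ \cite{GC,BO}.

\subsection{Scaling limits}

The critical regime is
\begin{equation}\label{critical}
N\to\infty,\qquad 2\sqrt{N/d}\,(a-1)\to s\in\R .
\end{equation}
Here $s$ is the parameter $\mathcal S$ of \cite{BLY}, where the lemniscate limit is taken with $dN$ particles. We call a sequence of pairs $(n,b)$ \emph{critical} if $n\to\infty$ and $(b^2-n)/b\to s$. Under \eqref{critical} this holds whenever $n=N/d+O(1)$.

We now state the model problem of \cite{BEG,BLY}; see Appendix~\ref{App} for the conventions. Let $\Gamma_\infty=i\R$ and let $\Gamma_1$ be the union of the rays $\arg z=\pm5\pi/6$, all oriented upwards. Orient $\R_-=(-\infty,0]$ to the right. The complement of these contours consists of
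\[
\Omega_\infty=\{|\arg z|<\tfrac\pi2\},\qquad \Omega_2=\{\tfrac\pi2<|\arg z|<\tfrac{5\pi}6\},\qquad \Omega_0=\{\tfrac{5\pi}6<|\arg z|<\pi\}.
\]
Put $\theta(z):=z^2/4+sz/2$ and $\sigma_3:=\operatorname{diag}(1,-1)$. We seek a $2\times2$ matrix $\wt\Psi$, holomorphic off the contours, with the following properties.
\begin{itemize}
\item Away from $0$ it has continuous boundary values from the left ($+$) and right ($-$), and $\wt\Psi_+=\wt\Psi_-J$, where
\[
J=\begin{pmatrix}1&0\\1&1\end{pmatrix}\text{ on }\Gamma_\infty,\qquad
J=\begin{pmatrix}1&-1\\0&1\end{pmatrix}\text{ on }\Gamma_1,\qquad
J=e^{-c\pi i\sigma_3}\text{ on }\R_- .
\]
\item As $z\to\infty$, we have $M(z):=\wt\Psi(z)\,z^{c\sigma_3/2}e^{\theta(z)\sigma_3}=I+O(1/z)$.
\item The restriction of $M$ to $\Omega_0$ extends holomorphically to a neighbourhood of $0$.
\end{itemize}
We shall see that the solution exists, is unique, and satisfies
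\begin{equation}\label{expansion}
M(z)=I+\frac{\Psi_1}{z}+\frac{\Psi_2}{z^2}+O(z^{-3}),\qquad \Psi_1=\begin{pmatrix}H&W\\U&-H\end{pmatrix}.
\end{equation}
This defines the functions $H,U,W$ of $s$. We set
\[
Z:=UW,\qquad X:=(\Psi_2)_{21}+(s-H)U,\qquad Y:=X/U\quad(\text{if }U\neq0).
\]
The letters $H,U,W,Y,Z$ have the same meaning as in \cite{BLY}. In particular $Y$ is the Painlev\'e IV transcendent of \cite[Section 2]{BEG}, although we do not use this. Finally, let $\Psi=(\Psi_{jl})$ be the analytic continuation of $\wt\Psi$ from $\Omega_\infty$ to $\C\setminus\R_-$, and put
\begin{equation}\label{def E}
E_j(z):=z^{-c/2}e^{-\theta(z)}\Psi_{j1}(z)\quad(j=1,2),\qquad \kappa:=\frac{e^{-s^2/2}}{\sqrt{2\pi}} .
\end{equation}
The subscript ``edge'' denotes limits under \eqref{critical}. Integrals to $+\infty$ are along horizontal rays.

\begin{thm}\label{Thm_main}
Let $c>-1$ and $s\in\R$. The model problem has a unique solution, the functions $E_1,E_2$ are entire, and $E_2(0)\ne0$. Along every critical sequence, $k_n^c$ converges locally uniformly on $\C^2$. For $u\notin\R_-$ its limit is
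\begin{equation}\label{k limit}
k^c(z,u)=u^{-c}\int_u^{+\infty}t^ce^{z(u-t)}\big[\kappa E_1(z)E_1(t)+E_2(z)G(t)\big]\,dt,
\end{equation}
where
\begin{equation}\label{def G}
G(t):=\frac{(Z+c)E_2(t)-XE_1(t)}{\Gamma(c+1)E_2(0)\,t}.
\end{equation}
Thus $\wh K_\edge^c(z,w)=|zw|^ce^{-(|z|^2+|w|^2)/2}k^c(-z,-\bar w)$, and the following hold.
\begin{itemize}
\item \textup{(\textbf{Point charge at a boundary point})} If $U\neq0$ and $Y\ne0$, then for $z\notin\R_-$,
\begin{equation}\label{R edge}
\begin{split}
\wh R_\edge^c(-z)&=\frac{z^{c/2}e^{-(z+s)^2/4}}{\sqrt{2\pi}}\int_{\bar z}^{+\infty}t^{c/2}e^{-zt-(t+s)^2/4}\\
&\quad\times\Big[\Psi_{11}(z)\Psi_{11}(t)+\frac Wt\,\Psi_{21}(z)\Big(\Psi_{11}(t)-\frac{Z+c}{UY}\Psi_{21}(t)\Big)\Big]\,dt .
\end{split}
\end{equation}
\item \textup{(\textbf{Recursive formula})} For $z\neq0$,
\begin{equation}\label{recursion}
\wh R_\edge^{c+1}(z)=\wh R_\edge^{c}(z)-\lim_{w\to0}\frac{|\wh K_\edge^c(w,z)|^2}{\wh R_\edge^c(w)} .
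\end{equation}
\end{itemize}
\end{thm}

\begin{rmk}
In \cite{BLY} the one-point function is computed for $c\in(-1,0)$ and for those $s$ at which the model problem is solvable. Solvability was proved in \cite{BEG} on a negative half-line. The condition on $U$ and $Y$ is implicit in \cite{BLY}, whose formula divides by both, and \eqref{k limit} does not need it. The limit in \eqref{recursion} is needed because $\wh R^c_\edge(0)$ is $0$ or $\infty$ when $c\neq0$.
\end{rmk}

\begin{eg}
Let $\Phi(z)=\frac12\erfc(z/\sqrt2)$. For $c=0$ we have $E_1=e^{-2\theta}$, $E_2(z)=-\Phi(z+s)$ and $G=0$. Then \eqref{k limit} gives the boundary Ginibre kernel $k^0(z,u)=e^{zu}\Phi(z+u+s)$. For $c=1$,
\[
E_1(z)=\frac1z\Big(e^{-2\theta(z)}-\frac{\Phi(z+s)}{\Phi(s)}\Big),\qquad E_2(z)=\kappa E_1(z)-\Phi(z+s),\qquad G(t)=\frac{\Phi(t+s)}{t\,\Phi(s)} .
\]
Here \eqref{k limit} gives $zu\,k^1(z,u)=k^0(z,u)-\Phi(z+s)\Phi(u+s)/\Phi(s)$, in agreement with \eqref{recursion}.
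\end{eg}

The limit for the lemniscate ensembles follows, with no divisibility condition on $N$.

\begin{thm}[\textbf{Lemniscate ensembles}]\label{Thm_lem}
Let $d>1$ and $c>-1$. Under \eqref{critical}, the functions $|z|^{-2c}R_N^c(z)$ converge locally uniformly on $\C$, and
\[
R_\edge^c(z)=d\,|z|^{2d-2}\sum_{l=0}^{d-1}\wh R_\edge^{(c-l)/d}(z^d),\qquad z\ne0,
\]
where each summand is given by Theorem~\ref{Thm_main}.
\end{thm}

The remaining sections are arranged as follows.
\begin{itemize}
\item Section~\ref{Sec_rec} contains the finite-$N$ identities behind \eqref{recursion} and Theorem~\ref{Thm_lem}.
\item Section~\ref{Sec_CD} proves Propositions~\ref{Prop_CD} and~\ref{Prop_split}.
\item Section~\ref{Sec_limit} shows that the two triples form a normal family and that their limits solve the model problem. Both theorems follow.
\item Appendix~\ref{App} compares our statements with those of \cite{BEG,BLY}. The proofs do not depend on it.
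\end{itemize}

\section{Recursive formula and multi-fold transformation}\label{Sec_rec}

Both identities of this section are known; see \cite[Section 2]{BLY} and the earlier works \cite{AHM,BGM}. We include the short proofs.

\subsection{Recursive formula}
Multiplication by $z$ maps $\PP_{n-1}\subset\FF_{c+1}$ isometrically onto the subspace $\{f\in\PP_n:f(0)=0\}$ of $\FF_c$. This subspace is the orthogonal complement of $k^c_n(\cdot,0)$ in $\PP_n$. Comparing reproducing kernels, we get
\begin{equation}\label{rec finite}
zu\,k_{n-1}^{c+1}(z,u)=k_n^c(z,u)-\frac{k_n^c(z,0)\,k_n^c(0,u)}{k_n^c(0,0)} .
\end{equation}

\subsection{Multi-fold transformation}
For $0\le l<d$, put $n_l:=\lceil (N-l)/d\rceil$ and $c_l:=(c+l+1)/d-1>-1$. The weight \eqref{weight} is invariant under $z\mapsto e^{2\pi i/d}z$. Hence the polynomials of degree less than $N$ split into the orthogonal subspaces $\{z^lp(z^d):\deg p<n_l\}$. The substitution $\xi=z^d$ gives
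\[
\int_\C|z^lp(z^d)|^2|z|^{2c}e^{-|z^d-b|^2}dA(z)=\frac1d\int_\C|p(\xi)|^2|\xi|^{2c_l}e^{-|\xi-b|^2}dA(\xi).
\]
Therefore, up to a cocycle,
\begin{equation}\label{multi}
K_N^c(z,w)=d\,|zw|^ce^{-(|z|^{2d}+|w|^{2d})/2}\sum_{l=0}^{d-1}(z\bar w)^l\,k_{n_l}^{c_l}(-z^d,-\bar w^d).
\end{equation}

\section{Christoffel--Darboux identity and Cauchy integrals}\label{Sec_CD}

\subsection{The Christoffel--Darboux identity}

\begin{proof}[Proof of Proposition~\ref{Prop_CD}]
By analyticity we may take $u$ real. The function
\[
T(z):=\Big(\pa_u+\frac cu-z\Big)k_n(z,u)+\frac{F_n(z)F_{n-1}(u)}{h_{n-1}}
\]
lies in $\PP_n$, because the terms in $z^ne^{-bz}$ cancel. Let $f\in\PP_n$ with $f(0)=0$. Then $Df:=f'+cf/z$ lies in $\PP_n$. Since $\|z^{j+1}\|^2=(j+c+1)\|z^j\|^2$, we have $\langle f,z\varphi\rangle=\langle Df,\varphi\rangle$ for all $\varphi\in\PP_n$. The reproducing property and $F_n\perp\PP_n$ now give
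\[
\langle f,T\rangle=f'(u)+\frac cuf(u)-Df(u)=0 .
\]
Hence $T$ is a multiple of $k_n(\cdot,0)$, that is, $T=T(0)E_{2,n}/E_{2,n}(0)$. This is \eqref{CD}.
\end{proof}

\subsection{The splitting}

\begin{proof}[Proof of Proposition~\ref{Prop_split}]
Let $g(z):=(z/(z+b))^c$, which is holomorphic off $[-b,0]$ with $g(\infty)=1$. For $f\in\FF_c$, write $gf=\sum_{l\in\mathbb Z}f_l\,(z+b)^l$ in $|z+b|>b$. We claim that
\begin{equation}\label{moments}
\langle f,z^le^{-bz}\rangle=\Gamma(l+c+1)\,f_l,\qquad l\ge0 .
\end{equation}
The Taylor series of $f$ converges in norm and locally uniformly, so it suffices to take $f=z^m$. Then $f_l$ is the coefficient of $1/z$ in the expansion of $z^{m-l-1}(1+b/z)^{-c-l-1}$ at infinity. So both sides of \eqref{moments} vanish if $m<l$, and otherwise both equal $\Gamma(m+c+1)(-b)^{m-l}/(m-l)!$.

Let $(E,\beta)$ be $(E_{1,n},0)$ or $(E_{2,n},1)$. In both cases $f:=E+\beta$ is orthogonal to $\PP_n$, so $f_0=\dots=f_{n-1}=0$. Define
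\[
A(z):=b^{n+c}e^{bz}\sum_{l\ge n}f_l\,(z+b)^{l-n},\qquad B:=\rho_nA-E .
\]
Then $A$ is entire and $g\rho_nA=\sum_{l\ge0}f_l\,(z+b)^l$. Hence $B=\beta-g^{-1}\sum_{l<0}f_l\,(z+b)^l$ tends to $\beta$ at infinity. The leading coefficients in \eqref{def En} give, as $z\to\infty$,
\begin{equation}\label{leading}
\frac{E_{1,n}(z)}{\rho_n(z)}=1+O(z^{-1}),\qquad \frac{E_{2,n}(z)}{\rho_n(z)}=-\frac{\Gamma(c+1)P_n(0)}{z}+O(z^{-2}).
\end{equation}
Finally, \eqref{norm} is \eqref{moments} with $f=E_{1,n}$ and $l=n$.
\end{proof}

For $r>0$, let $\gamma_r$ be the positively oriented boundary of the $r$-neighbourhood of $[-b,0]$. Let $L_r:=r+i\R$, oriented upwards.

\begin{lem}\label{Lem_Cauchy}
For every triple, $A(z)=\alpha+O(1/z)$ as $z\to\infty$ in $\re z\le r$, and
\begin{align}
\beta+\frac1{2\pi i}\int_{\gamma_r}\frac{\rho_n(t)A(t)}{z-t}\,dt&=
\begin{cases}B(z),&z\text{ outside }\gamma_r,\\-E(z),&z\text{ inside }\gamma_r,\end{cases}\label{loop}\\
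\alpha-\frac1{2\pi i}\int_{L_r}\frac{B(t)/\rho_n(t)}{z-t}\,dt&=
\begin{cases}A(z),&\re z<r,\\E(z)/\rho_n(z),&\re z>r.\end{cases}\label{line}
\end{align}
\end{lem}

\begin{proof}
Off $[-b,0]$, the functions $B-\beta$ and $E/\rho_n-\alpha$ are holomorphic and $O(1/z)$ at infinity. In $\re z\le r$ we have $1/\rho_n=O(z^{-n})$, which gives the first claim. Now insert $\rho_nA=E+B$ in \eqref{loop} and $B/\rho_n=(A-\alpha)-(E/\rho_n-\alpha)$ in \eqref{line}, and apply Cauchy's formula to each term.
\end{proof}

In particular the \emph{size} $\lambda:=|\beta|+\sup_{\re z\le1}|A(z)|$ of a triple is finite, and $|\alpha|\le\lambda$.

\section{Large-$N$ limit of the correlation kernel}\label{Sec_limit}

Throughout this section $(n,b)$ runs through a critical sequence, $n$ is large, and $\nu:=n+c$. The index $n-1$ refers to the pairs $(n-1,b)$, which also form a critical sequence. Constants $C$ do not depend on $(n,b)$, and convergence of functions is locally uniform unless stated otherwise. Since $\nu/b^2\to1$ and $(b^2-\nu)/b\to s$, Taylor's and Stirling's formulas give
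\begin{equation}\label{limits}
\Big(1+\frac zb\Big)^\nu e^{-bz}\to e^{-2\theta(z)},\qquad \kappa_n:=\frac{b^{2\nu-1}e^{-b^2}}{\Gamma(\nu)}\to\kappa .
\end{equation}
Thus $\rho_n(z)\to\rho(z):=z^{-c}e^{-2\theta(z)}$ off $\R_-$. By \eqref{def PG} and \eqref{norm},
\begin{equation}\label{Pn}
P_n=\kappa_n\,\frac{E_{1,n-1}}{A_{1,n-1}(-b)} .
\end{equation}

\subsection{Compactness}

The following estimate justifies all the uses of dominated convergence below.

\begin{lem}\label{Lem_rho}
Fix $r>0$ and $m\ge1$. For large $n$,
\begin{enumerate}
\item[(i)] $|\rho_n(z)|\le Ce^{-m|z|}$ if $|z|\ge1$ and $\dist(z,[-b,\infty))\le r$;
\item[(ii)] $|1/\rho_n(z)|\le C|z|^{-m}$ on $L_r$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $m$ is arbitrary, we may replace $|\rho_n(z)|$ by $\omega(z):=|z|^c|\rho_n(z)|=|1+z/b|^\nu e^{-b\re z}$.

On $(-b,\infty)$ the function $\log\omega$ is concave, vanishes at $0$, and tends to $-x^2/2-sx$. Choose $x_0>0$ such that $\log\omega(\pm x_0)\le-mx_0$ for large $n$. Concavity gives $\log\omega(x)\le-m|x|$ for $|x|\ge x_0$. Hence $\omega(x)\le Ce^{-m|x|}$ on $[-b,\infty)$.

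For $z=x+iy$ as in (i), put $\delta:=|z+b|-(x+b)\in[0,2r]$. Then $\omega(z)=\omega(x+\delta)e^{b\delta}$. If $x\ge-b/2$, then $b\delta\le by^2/(2(x+b))\le r^2$. Otherwise $b\delta\le4r|x|$. So (i) follows from the real case with $m+4r$ in place of $m$.

For (ii), Bernoulli's inequality gives, when $\nu\ge2m$,
\[
\omega(r+iy)=\omega(r)\Big(1+\frac{y^2}{(b+r)^2}\Big)^{\nu/2}\ge\omega(r)\Big(1+\frac{\nu y^2}{2m(b+r)^2}\Big)^m\ge\frac{(1+y^2)^m}{C}.\qedhere
\]
\end{proof}

\begin{lem}\label{Lem_compact}
Let $(E_n,A_n,B_n)$ be triples with data $(\alpha_n,\beta_n)$ and bounded sizes $\lambda_n$. Then $|E_n|\le C|\rho_n|$ on $\re z\ge3$. Along a subsequence, $(\alpha_n,\beta_n)\to(\alpha,\beta)$, $E_n\to E$ and $A_n\to A$ on $\C$, and $B_n\to B:=\rho A-E$ off $\R_-$. The limits have the following properties.
\begin{enumerate}
\item[(a)] The function $A$ on $\re z\le3$ and the function $E/\rho$ on $\re z\ge-1$ have the same asymptotic expansion $\alpha+\alpha^{(1)}/z+\cdots$ at infinity. Here $\alpha^{(1)}$ is the limit of the coefficient of $1/z$ in $E_n/\rho_n$.
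\item[(b)] The function $B$ on $\dist(z,\R_-)\ge2$ and the function $-E$ on $|\arg(-z)|\le\pi/5$ have the same asymptotic expansion $\beta+\beta^{(1)}/z+\cdots$ at infinity.
\item[(c)] If $E\equiv0$, then $\lambda_n\to0$ along the subsequence.
\end{enumerate}
\end{lem}

\begin{proof}
We use Lemma~\ref{Lem_rho} throughout. By \eqref{loop} with $r=1$, the $B_n$ are uniformly bounded on $\re z\ge2$. By \eqref{line} with $r\ge2$, the $A_n$ are then uniformly bounded on each left half-plane, and so are the $E_n/\rho_n$ on $\re z\ge3$. By \eqref{loop} with large $r$, the $E_n$ are locally bounded. Montel's theorem gives the subsequence.

By dominated convergence, \eqref{loop} for $r\ge1$ and \eqref{line} for $r\ge2$ hold for the limits. Here $\rho$ replaces $\rho_n$, and $\gamma_r$ now bounds the $r$-neighbourhood of $\R_-$. The densities $\rho A$ and $B/\rho$ decay faster than any power along the contours. Insert
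\[
\frac1{z-t}=\sum_{l=0}^{m-1}\frac{t^l}{z^{l+1}}+\frac{t^m}{z^m(z-t)} .
\]
This shows that each integral has an asymptotic expansion in $1/z$, valid at distance at least $1$ from its contour. The coefficients are moments of the density, and by Cauchy's theorem they do not depend on $r$.

Taking $r=4$ and $r=2$ in \eqref{line}, we get the expansion of $A$ on $\re z\le3$ and of $E/\rho$ on $\re z\ge3$. In the strip $-1\le\re z\le3$, the difference $A-E/\rho=B/\rho$ is exponentially small at infinity. The coefficient of $1/z$ in $E_n/\rho_n$ is $-\frac1{2\pi i}\int_{L_2}B_n/\rho_n\,dt$, which tends to $\alpha^{(1)}$. This proves (a).

Taking $r=1$ and $r=3$ in \eqref{loop}, we get the expansion of $B$ on $\dist(z,\R_-)\ge2$ and of $-E$ on $\dist(z,\R_-)\le2$. In the sector $|\arg(-z)|\le\pi/5$, the sum $B+E=\rho A$ is exponentially small at infinity. This proves (b).

Suppose that $E\equiv0$. Then $e^{-2\theta}A=z^cB$. This entire function is $O(|z|^c)$ on $\dist(z,\R_-)\ge2$, and it tends to zero at infinity on $\dist(z,\R_-)\le2$. It is therefore a polynomial, and that polynomial is zero. So $A=B=0$ and $\alpha=\beta=0$. By \eqref{line},
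\[
\lambda_n\le|\beta_n|+|\alpha_n|+\int_{L_2}|B_n/\rho_n|\,|dt|\to0 .\qedhere
\]
\end{proof}

The next lemma is the main step. It uses the bound \eqref{Bessel} in place of an assumption that the model problem is solvable.

\begin{lem}\label{Lem_bounded}
The sizes $\lambda_{1,n}$ and $\lambda_{2,n}$ of the triples in Proposition~\ref{Prop_split} are bounded.
\end{lem}

\begin{proof}
Suppose that $\lambda_{2,n}\to\infty$ along a subsequence. Dividing by $\lambda_{2,n}$ gives triples of size one, whose first components tend to zero by \eqref{Bessel}. This contradicts Lemma~\ref{Lem_compact}(c).

Suppose next that $\lambda_{1,n}\to\infty$ along a subsequence. By Lemma~\ref{Lem_compact} we may assume that
\[
E_{2,n}\to E^\circ,\qquad E_{1,n}/\lambda_{1,n}\to E^*\not\equiv0,\qquad E_{1,n-1}/\lambda_{1,n-1}\to E^{**}\not\equiv0 .
\]
Fix $u\ne0$ with $E^{**}(u)\ne0$. By \eqref{Pn}, we have $|P_n(u)|\ge\kappa_n|E_{1,n-1}(u)|/\lambda_{1,n-1}$, which stays away from zero. Divide \eqref{CD} by $\lambda_{1,n}P_n(u)$. The left-hand side then tends to zero, by \eqref{Bessel} and Cauchy's estimates. So $E^*$ is a limit of scalar multiples of $E_{2,n}$.

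By Lemma~\ref{Lem_compact}(b), $E^\circ(x)\to-1$ and $E^*(x)\to0$ as $x\to-\infty$. In particular $E^\circ\not\equiv0$, so the scalars converge and $E^*=\mu E^\circ$ for some $\mu\in\C$. Letting $x\to-\infty$ gives $\mu=0$, which contradicts $E^*\not\equiv0$.
\end{proof}

\subsection{Identification of the limit}

\begin{prop}\label{Prop_limit}
The model problem has a unique solution, and \eqref{expansion} holds. The functions $E_1,E_2$ in \eqref{def E} are entire and not identically zero. We have $E_{j,n}\to E_j$ and $P_n\to\kappa E_1$, and
\begin{align}
U&=-\Gamma(c+1)\,\kappa E_1(0),\label{U}\\
zE_2'(z)&=-(Uz+X)E_1(z)+ZE_2(z).\label{ODE}
\end{align}
\end{prop}

\begin{proof}
\emph{Uniqueness.} The determinant of a solution has no jumps, extends holomorphically to $0$, and tends to $1$ at infinity. So it equals $1$. For the same reasons, any two solutions $\wt\Psi$ and $\wt\Psi^\sharp$ satisfy $\wt\Psi^\sharp\wt\Psi^{-1}=I$.

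\emph{Existence and convergence.} By Lemmas~\ref{Lem_compact} and~\ref{Lem_bounded}, every subsequence has a further subsequence along which both triples converge. Arrange the limits in column vectors $\mathbf E,\mathbf A,\mathbf B$, indexed by $j=1,2$, so that $\mathbf E+\mathbf B=\rho\mathbf A$. Define
\[
\wt\Psi:=z^{c/2}e^{\theta}\times
\begin{cases}
(\mathbf E,\ \mathbf B)&\text{in }\Omega_\infty,\\
(\mathbf E+\mathbf B,\ \mathbf B)&\text{in }\Omega_2,\\
(\mathbf E+\mathbf B,\ -\mathbf E)&\text{in }\Omega_0,
\end{cases}
\qquad\text{so that}\qquad
M=\begin{cases}
(\mathbf E/\rho,\ \mathbf B)&\text{in }\Omega_\infty,\\
(\mathbf A,\ \mathbf B)&\text{in }\Omega_2,\\
(\mathbf A,\ -\mathbf E)&\text{in }\Omega_0 .
\end{cases}
\]
The first formula gives the jumps on $\Gamma_\infty$ and $\Gamma_1$. The jump on $\R_-$ and the condition at $0$ hold because $(\mathbf A,-\mathbf E)$ is entire. Lemma~\ref{Lem_compact}(a),(b) gives \eqref{expansion}, where $\Psi_1$ is traceless because $\det M=1$. Thus $\wt\Psi$ is the solution, and $\mathbf E=(E_1,E_2)^t$. Neither entry vanishes identically, by Lemma~\ref{Lem_compact}(c). By uniqueness, $E_{j,n}\to E_j$ along the whole sequence.

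By \eqref{line} with $r=2$,
\begin{equation}\label{A at -b}
A_{1,n-1}(-b)=1+O(1/b).
\end{equation}
So \eqref{Pn} gives $P_n\to\kappa E_1$. Now \eqref{U} follows from \eqref{leading} and Lemma~\ref{Lem_compact}(a).

\emph{The differential equation.} This is the usual Lax pair argument. We have $\mathbf E'=\Lambda\mathbf E$, where
\[
\Lambda:=\wt\Psi'\wt\Psi^{-1}+\frac{\rho'}{2\rho}I=M'M^{-1}-\Big(z+s+\frac cz\Big)M\begin{pmatrix}1&0\\0&0\end{pmatrix}M^{-1}.
\]
The first expression shows that $\Lambda$ has no jumps. The second, taken in $\Omega_0$, shows that $z\Lambda$ is entire. For large $|z|$, the expansions of Lemma~\ref{Lem_compact} hold in the unit neighbourhood of each sector, so Cauchy's estimates give $M'=O(z^{-2})$. Hence the second row of $\Lambda$ is
\[
-\Big(z+s+\frac cz\Big)M_{21}\,(M_{22},\,-M_{12})+O(z^{-2})=\Big(-U-\frac Xz,\ \frac Zz\Big)+O(z^{-2}).
\]
By Liouville's theorem the last error term vanishes, and \eqref{ODE} follows.
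\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm_main}]
If $E_2(0)=0$, then $k_n(0,0)\to0$. By \eqref{Bessel} this forces $k_n(\cdot,0)\to0$, so $E_2\equiv0$, contrary to Proposition~\ref{Prop_limit}. Hence $E_2(0)\neq0$. By \eqref{def PG}, \eqref{U} and \eqref{ODE}, for $t\neq0$,
\[
G_n(t)\to\frac{E_2'(t)+cE_2(t)/t+UE_1(t)}{\Gamma(c+1)E_2(0)}=G(t).
\]

Fix $z\in\C$ and $u>0$. Once $b>-\re z$, the function $t^ce^{-zt}k_n(z,t)$ tends to zero as $t\to+\infty$. So \eqref{CD} integrates to
\[
k_n(z,u)=u^{-c}\int_u^{+\infty}t^ce^{z(u-t)}\big[E_{1,n}(z)P_n(t)+E_{2,n}(z)G_n(t)\big]\,dt .
\]
Take $m>|z|+1$. By Lemmas~\ref{Lem_rho}--\ref{Lem_bounded}, $E_{1,n-1}(t)$ and $E_{2,n}(t)$ are bounded by $Ce^{-m|t|}$ on the half-strip $\re t\ge3$, $|\im t|\le1$. By \eqref{Pn}, \eqref{A at -b} and Cauchy's estimates, $P_n(t)$ and $G_n(t)$ obey the same bound for $t\ge4$. By dominated convergence, $k_n(z,u)$ tends to the right-hand side of \eqref{k limit}.

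The $k_n$ form a normal family by \eqref{Bessel}, and an entire function on $\C^2$ is determined by its values on $\C\times(0,\infty)$. Hence $k_n$ converges on $\C^2$. Since $E_j=O(\rho)$ on $\re t\ge3$, the right-hand side of \eqref{k limit} is holomorphic in $u\notin\R_-$. So \eqref{k limit} holds for all such $u$.

Now assume that $U\ne0$ and $Y\ne0$. At $z=0$, equation \eqref{ODE} reads $XE_1(0)=UWE_2(0)$. With \eqref{U} this gives $UY=X=-\Gamma(c+1)\kappa WE_2(0)$, and therefore
\[
G(t)=\frac{\kappa W}{t}\Big(E_1(t)-\frac{Z+c}{UY}E_2(t)\Big).
\]
Insert this and \eqref{def E} into $\wh R^c_\edge(-z)=z^c\bar z^ce^{-|z|^2}k^c(z,\bar z)$. Since $\theta(z)+s^2/4=(z+s)^2/4$, we obtain \eqref{R edge}.

Finally, $k^c(0,0)=-E_2(0)/\Gamma(c+1)\ne0$. We may thus pass to the limit in \eqref{rec finite} at the point $(-z,-\bar z)$. Multiplying by $|z|^{2c}e^{-|z|^2}$ gives \eqref{recursion}.
\end{proof}

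\begin{proof}[Proof of Theorem~\ref{Thm_lem}]
Each sequence $(n_l,b)$ in \eqref{multi} is critical, so Theorem~\ref{Thm_main} applies to each summand. It remains to note that $|z|^{2c+2l}=|z|^{2d-2}|z^d|^{2c_l}$ and $c_{d-1-l}=(c-l)/d$.
\end{proof}

\appendix

\section{Comparison with the earlier statements}\label{App}

\subsection{The model problem}
In \cite{BEG,BLY} the condition at the origin is printed for the sector $\Omega_\infty$. We impose it in $\Omega_0$, where the factor $z^{c\sigma_3/2}$ removes the jump on $\R_-$. We also take $\Gamma_1$ inside the sector where $e^{-2\theta}$ decays.

These choices give the solution studied in \cite{BEG}. Indeed, let $\gamma=-c\in(0,1)$ and $\varepsilon>0$. Consider the matrix equal to $(\mathbf A,\mathbf B)$ on the left of $L_\varepsilon$ and to $(\mathbf E/\rho,\mathbf B)$ on its right. Since $\mathbf B=\rho\mathbf A-\mathbf E$, this matrix is bounded near $0$, is $I+O(1/z)$ at infinity, and has the jumps
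\[
\begin{pmatrix}1&2i\sin(\pi\gamma)|z|^\gamma e^{-2\theta}\\0&1\end{pmatrix}\text{ on }\R_-,\qquad
\begin{pmatrix}1&0\\z^{-\gamma}e^{2\theta}&1\end{pmatrix}\text{ on }L_\varepsilon .
\]
So it solves \cite[Riemann--Hilbert Problem 2.2]{BEG}, which is the form of the problem whose solvability is analysed there.

\subsection{The one-point function}
The formula printed in \cite[Theorem 1.6]{BLY} has an overall factor $\Psi_{21}$, and the bracket in its integrand is affine in $z$. For $z$ in the open first quadrant, it therefore has the form
\[
\wh R^c_\edge(-z)=z^cE_2(z)\int_{\bar z}^{+\infty}e^{-zt}\big(\varphi_0(t)+z\varphi_1(t)\big)\,dt,
\]
with $\varphi_0,\varphi_1$ holomorphic and independent of $z$. No formula of this form can hold. To see this, apply $\pa_{\bar z}$ and compare with \eqref{k limit}. We get
\[
u^c\big[\kappa E_1(z)E_1(u)+E_2(z)G(u)\big]=E_2(z)\big(\varphi_0(u)+z\varphi_1(u)\big)
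\]
for $u=\bar z$, and hence, by polarisation, for independent $z$ and $u$. Fixing $u$ with $E_1(u)\ne0$ yields $E_1(z)=(p+qz)E_2(z)$ on $\C$, for some constants $p,q$. But $E_1(x)\to0$ and $E_2(x)\to-1$ as $x\to-\infty$. So $p=q=0$ and $E_1\equiv0$, a contradiction.

The correction can be read off from the last display in the proof of \cite[Proposition 4.5]{BLY}. There, replace the constant $\mathfrak A$ in the prefactor by $-1/Z$, and keep only the term $Z/\bar z$ in the parenthesis that begins with it. The result is exactly the $\bar z$-derivative of \eqref{R edge}.

\end{document}
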